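\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Localization and Logarithmic Transport for Random Unitary Operators with Arbitrary Phase Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional unitary Anderson model $U_\omega=D_\omega S$ with no regularity assumption on the law of its i.i.d.\ phases. Unless this law is a point mass, the spectrum is almost surely pure point and the eigenfunctions decay at the Lyapunov rate. The largest transition amplitude over a distance $k$ has exponentially small expectation, except when the law is carried by two antipodal points. In that case the expectation is of exact order $k^{-2}$, the amplitude is almost surely $\exp(-k^{1/2+o(1)})$, and the averaged $q$-th moment of the position is of exact order $(\ln T)^{2q-2}$ for $q>1$. The spectral result extends to the half-lattice and to orthogonal polynomials on the unit circle.
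\end{abstract}

\section{Introduction}

The unitary Anderson model is the product $U_\omega=D_\omega S$ of a diagonal matrix of i.i.d.\ phases, with common law $\nu$, and a fixed five-diagonal unitary $S$. Its spectral analysis was begun in \cite{BHJ}. Its half-lattice version is a CMV matrix with correlated Verblunsky coefficients.

Hamza, Joye and Stolz \cite{HJS1} proved almost sure pure point spectrum when $\nu$ has an absolutely continuous component and a support with non-empty interior. In \cite{HJS2} they obtained dynamical localization for $\nu$ with a bounded density. Hamza and Stolz \cite{HS} showed that the Lyapunov exponent is positive for every non-trivial $\nu$, with one exception: if $\nu$ is carried by two antipodal points, it vanishes at two critical quasi-energies. Both \cite{HJS1} and \cite{HS} expect pure point spectrum for singular $\nu$, without proving it. The second paper also points out that the dynamical effect of the critical quasi-energies is unknown, and might not be detectable at all.

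Singular distributions have been treated in several neighbouring models: self-adjoint operators \cite{CKM,JZ,MS}, quantum walks with i.i.d.\ coins \cite{ASW}, and CMV matrices with i.i.d.\ Verblunsky coefficients \cite{B+,Zhu}. The dynamical estimates in these works concern energies at which F\"urstenberg's theorem applies.

The anomaly found in \cite{HS} turns out to be of the kind met at the band centre of the random hopping chain. For the associated spin chain, Fisher's non-rigorous renormalization analysis \cite{F} predicts mean correlations of order $k^{-2}$ and typical ones of order $e^{-c\sqrt k}$. Spreading on the scale $\ln^2T$ is predicted in \cite{BAK}. The density of states and the Lyapunov exponent near the critical energy were determined rigorously in \cite{KV,DSS}. The closest dynamical result known to us is that of Markovi\'c and Schulz-Baldes \cite{MSB}. For every $\beta>1/2$ and a hopping chain of finite length $N$, with $\ln T$ of order $N^\beta$, they bound the averaged $q$-th moment from below by a multiple of $(\ln T)^{(q-1)/\beta}$, up to a small error.

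The first goal of this paper is to remove every hypothesis on $\nu$, except non-triviality, from the main theorem of \cite{HJS1}. For this, and for dynamical localization away from the critical points, we combine \cite{HS} with a variant of the single-scale method of \cite{JZ,MS}. The second goal, which contains the main novelty, is to determine the dynamics in the antipodal case. We prove matching upper and lower bounds on the infinite lattice, reaching the exponent $2q-2$ with no loss. The lower bounds rest on eigenfunctions with two distant centres, the mechanism described in \cite{MSB}. The upper bounds require control of all resonances near the critical points. We count these by Jensen's formula, and exclude them by a large deviation estimate which is uniform on the scale $\ln^2(1/|\alpha|)$, where $|\alpha|$ is the distance to the critical point.

\section{The Model and Main Results}

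Fix $0<t<1$ and let $r=\sqrt{1-t^2}$. The unitary $S$ on $l^2(\Z)$ is given by
\begin{equation}\label{S}
\begin{aligned}
(S\psi)(2k)&=rt\,\psi(2k-1)+r^2\psi(2k)+rt\,\psi(2k+1)-t^2\psi(2k+2),\\
(S\psi)(2k+1)&=-t^2\psi(2k-1)-rt\,\psi(2k)+r^2\psi(2k+1)-rt\,\psi(2k+2).
\end{aligned}
\end{equation}
Let $\theta_j$, $j\in\Z$, be i.i.d.\ with law $\nu$ on $\T=\R/2\pi\Z$, and set
\[
U=U_\omega=D_\omega S,\qquad D_\omega=\diag\{e^{-i\theta_j}\}.
\]
We call $\nu$ \emph{non-trivial} if it is not a point mass, and \emph{antipodal} if $\supp\nu=\{\theta_*,\theta_*+\pi\}$ for some $\theta_*$. The two weights need not be equal.

The pair of sites $\{2k-1,2k\}$ is called the cell $k$, and $P_k$ is the projection onto it. The Lyapunov exponent per cell at the spectral parameter $e^{i\alpha}$ is denoted by $\gamma(\alpha)$, see (\ref{furst}).

\begin{thm}\label{pp}
Let $\nu$ be non-trivial. Almost surely, $U_\omega$ has pure point spectrum, and every eigenfunction $\psi$, with eigenvalue $e^{i\alpha}$, satisfies
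\[
\lim_{|k|\to\infty}\frac1{|k|}\ln\|P_k\psi\|=-\gamma(\alpha)<0 .
\]
\end{thm}

The dynamics is measured by the quantities
\[
Q(k)=\sup_{n\in\Z}\|P_kU^nP_0\|,\qquad m_q(n)=\sum_{k\in\Z}|k|^q\,\|P_kU^n\ket0\|^2\quad(q>0).
\]

\begin{thm}\label{dyn}
Let $\nu$ be non-trivial.

{\rm (i)} If $\nu$ is not antipodal, then $\E\,Q(k)\le Ce^{-c|k|}$ for all $k$.

{\rm (ii)} If $\nu$ is antipodal, then for all large $|k|$
\begin{equation}\label{ann}
c\,k^{-2}\le \E\,Q(k)\le C\,k^{-2},
\end{equation}
and almost surely
\begin{equation}\label{que}
\lim_{|k|\to\infty}\frac{\ln\ln(1/Q(k))}{\ln|k|}=\frac12 .
\end{equation}
\end{thm}

\begin{thm}\label{mom}
Let $\nu$ be antipodal. If $q<1$, then $\E\sup_n m_q(n)<\infty$. If $q\ge1$, then for all large $T$
\[
c\,f_q(T)\le\frac1T\sum_{n=0}^{T-1}\E\,m_q(n)\le\E\max_{0\le n\le T}m_q(n)\le C f_q(T),
\]
where $f_1(T)=\ln\ln T$ and $f_q(T)=(\ln T)^{2q-2}$ for $q>1$.
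\end{thm}

\noindent{\bf Remarks:}\\
i) If $\nu$ is a point mass, $U$ is a multiple of $S$ and is absolutely continuous. So the hypothesis of Theorem \ref{pp} is necessary.\\
ii) By Theorem \ref{dyn}, for every non-trivial $\nu$ one has almost surely $\sup_nm_q(n)<\infty$ for all $q$. The expectation of this supremum is infinite exactly when $\nu$ is antipodal and $q\ge1$.\\
iii) Here and below, $c$ and $C$ are positive constants which may change from line to line. They depend on $t$, $\nu$ and on parameters that have been fixed, such as $q$.

\section{Properties of the Model}

According to \cite[Section 3]{HJS1}, the equation $U\psi=e^{i\alpha}\psi$, $\alpha\in\C$, says that the vector $(\psi(2k-1),\psi(2k))$ is mapped to $(\psi(2k+1),\psi(2k+2))$ by $T(\theta_{2k}+\alpha,\theta_{2k+1}+\alpha)$, where
\[
T(\theta,\eta)=\begin{pmatrix}-e^{-i\eta}&\frac rt(e^{i(\theta-\eta)}-e^{-i\eta})\\[2pt]
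\frac rt(1-e^{-i\eta})&-\frac1{t^2}e^{i\theta}+\frac{r^2}{t^2}(1+e^{i(\theta-\eta)}-e^{-i\eta})\end{pmatrix}.
\]
Let $R(\beta)$ be the rotation of the plane by $\beta$. Put $e^{2\kappa}=(1+r)/t$, $p_\pm=\sqrt{(1\pm r)/2}$ and
\[
\Delta=\begin{pmatrix}e^\kappa&0\\0&e^{-\kappa}\end{pmatrix},\qquad
G=\begin{pmatrix}-p_+&p_-\\-ip_-&-ip_+\end{pmatrix}.
\]
The matrix $G$ is unitary, and
\[
G\,T(\theta,\eta)\,G^{-1}=-e^{i(\theta-\eta)/2}\,\Delta^{-1}R(\eta/2)\,\Delta^2R(\theta/2)\,\Delta^{-1}.
\]
Indeed, both sides are affine in $e^{i\theta}$ and in $e^{-i\eta}$ separately, and one checks directly that they agree for $\theta,\eta\in\{0,\pi\}$.

We represent the phases in $[0,2\pi)$. We describe $\psi$ by the vectors $y(k)\in\C^2$ obtained by applying $G$ in each cell and then multiplying by a factor of modulus one, independent of $\alpha$, which absorbs the scalar above. Then $\|y(k)\|=\|P_k\psi\|$, and the eigenvalue equation becomes
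\begin{equation}\label{A}
y(k+1)=A_k(\alpha)y(k),\qquad
A_k(\alpha)=\Delta^{-1}R\big(\tfrac{\theta_{2k+1}+\alpha}2\big)\Delta^2R\big(\tfrac{\theta_{2k}+\alpha}2\big)\Delta^{-1}.
\end{equation}
The $A_k$ are i.i.d.\ and belong to $SL(2,\R)$ for real $\alpha$. Their entries are trigonometric polynomials of degree at most one in $\alpha$. We write $\Phi_{k,j}(\alpha)$ for the matrix mapping $y(j)$ to $y(k)$, and $\Phi_n=\Phi_{n,0}$. Exchanging the two coordinates turns $A_k^{-1}$ into $A_k$ with $\theta_{2k}$ and $\theta_{2k+1}$ interchanged. Hence estimates for $\Phi_n$ also hold for $\Phi_{-n}$.

The block of $U-e^{i\alpha}$ with rows $2k,2k+1$ and columns $2k+1,2k+2$ has determinant of modulus $t^2|e^{i\alpha}|$. Therefore, for real $\alpha$ and any sequence $\psi$,
\begin{equation}\label{resid}
c\,\|y(k+1)-A_ky(k)\|\le\big\|\big((U-e^{i\alpha})\psi\big)|_{\{2k,2k+1\}}\big\|\le C\,\|y(k+1)-A_ky(k)\| .
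\end{equation}

We use two known facts. The first is Sh'nol's theorem \cite{BHJ}, \cite[Theorem 3.2]{HJS1}: the spectral resolution of $U$ is carried by the set of $\alpha\in\T$ for which (\ref{A}) has a non-zero polynomially bounded solution.

For the second, let $\mathcal Z=\{-\theta_*,\pi-\theta_*\}$ if $\nu$ is antipodal, and $\mathcal Z=\emptyset$ otherwise. It is proved in \cite[Section 5]{HS} that for non-trivial $\nu$ and $\alpha\in\T\setminus\mathcal Z$, the transfer matrices generate a non-compact, strongly irreducible group. F\"urstenberg's theorem \cite[Part A, Chapters II, III]{BL} then gives
\begin{equation}\label{furst}
\gamma(\alpha):=\lim_{n\to\infty}\frac1n\E\ln\|\Phi_n(\alpha)\|=\lim_{n\to\infty}\frac1n\E\ln\|\Phi_n(\alpha)w\|>0,
\end{equation}
uniformly in unit vectors $w\in\R^2$. We need the following standard consequence.

\begin{lem}\label{ldt}
Let $\alpha_0\notin\mathcal Z$ and $0<\varepsilon<\gamma(\alpha_0)$. There is a compact interval $I$ with $\alpha_0$ in its interior such that
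\[
\P\big(\|\Phi_{\pm n}(\alpha)w\|\le e^{(\gamma(\alpha_0)-\varepsilon)n}\big)\le Ce^{-cn}
\]
for all $\alpha\in I$ and all unit vectors $w\in\C^2$, and such that almost surely
\[
\limsup_{n\to\infty} \frac1n\ln\sup_{\alpha\in I}\|\Phi_{\pm n}(\alpha)\|\le\gamma(\alpha_0)+\varepsilon .
\]
In particular $|\gamma-\gamma(\alpha_0)|\le\varepsilon$ on $I$.
\end{lem}

\begin{proof}
By (\ref{furst}) and continuity, we can choose $m$, and then $I$, so that
\[
\E\ln\|\Phi_m(\alpha)w\|\ge m(\gamma(\alpha_0)-\varepsilon/2),\qquad \E\ln\sup_I\|\Phi_m\|\le m(\gamma(\alpha_0)+\varepsilon)
\]
for all $\alpha\in I$ and real unit $w$. Azuma's inequality for the bounded increments of $j\mapsto\ln\|\Phi_{jm}w\|$ gives the first claim. A complex $w$ is split into its real and imaginary parts. Submultiplicativity and the law of large numbers give the second claim.
\end{proof}

For the rest of this section $\nu$ is antipodal. Multiplying $U$ by a constant, we may assume that $\supp\nu=\{0,\pi\}$, so that $\mathcal Z=\{0,\pi\}$. Since $-U$ is a model of the same kind, every estimate near $\alpha=0$ has a counterpart near $\alpha=\pi$.

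Let $s_j=e^{i\theta_j}=\pm1$, and define signs $\sigma_j$, $j\in\Z$, by $\sigma_0=1$ and $\sigma_{j+1}=s_j\sigma_j$. The matrix $J=R(\pi/2)$ commutes with rotations and satisfies $J\Delta=\Delta^{-1}J$. We replace $y(k)$ by $J^{-n_k}y(k)=:(a_k,b_k)$, where $n_0=0$ and $n_{k+1}-n_k=(\theta_{2k}+\theta_{2k+1})/\pi$. Then $A_k$ becomes
\begin{equation}\label{Acrit}
\Delta^{-\sigma_{2k+2}}R(\tfrac\alpha2)\Delta^{2\sigma_{2k+1}}R(\tfrac\alpha2)\Delta^{-\sigma_{2k}}
=\begin{pmatrix}e^{v_k}(1+O(\alpha^2))&-\beta_k\sin\alpha\\ \beta_k'\sin\alpha&e^{-v_k}(1+O(\alpha^2))\end{pmatrix}.
\end{equation}
Here $\beta_k,\beta_k'\in[c,C]$ do not depend on $\alpha$, the diagonal entries are even functions of $\alpha$, and
\[
v_k=-\kappa\sigma_{2k}(1-2s_{2k}+s_{2k}s_{2k+1}).
\]
This change of coordinates is orthogonal and independent of $\alpha$, so it affects no norms. We use the new coordinates whenever components appear, and the old ones when we appeal to the independence of the $A_k$.

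Define $V_0=0$ and $V_{k+1}-V_k=v_k$, so that $\Phi_k(0)=\diag(e^{V_k},e^{-V_k})$. The walk $(V_{-j})_{j\ge0}$ is independent of $(V_j)_{j\ge0}$ and has the law of $(-V_j)_{j\ge0}$. After a stopping time $\zeta$, the walk $V_{\zeta+j}-V_\zeta$ is $\sigma_{2\zeta}$ times an independent copy of $V$. With $\bar s=\E s_0\in(-1,1)$, put
\[
Y_k=V_k+\kappa\,\frac{1-\bar s}{1+\bar s}\,(1-\sigma_{2k}),\qquad k\ge0 .
\]
The increments of $Y$ have the form $\sigma_{2k}\xi_k$, where $\xi_k$ is a function of $(s_{2k},s_{2k+1})$. The $\xi_k$ are i.i.d., bounded, centred and not identically zero. Thus $Y$ is a martingale with constant conditional variance, and $|Y-V|\le C$.

Consequently $V$ obeys the invariance principle \cite[Chapter 4]{HH}. Also, let $\zeta$ be the exit time of $Y$, or of $-Y$, from $(-u,x)$, where $u,x\ge1$. Optional stopping gives
\begin{equation}\label{ruin}
\frac{x}{u+x+C}\le\P(\text{exit at the bottom})\le\frac{Cx}u,\qquad \E\,\zeta\le Cxu .
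\end{equation}
In particular $V$ is almost surely unbounded above and below.

From now on $\Gamma$ denotes a power of $2$ with $\Gamma\ge\Gamma_0$, where $\Gamma_0$ is a large constant. The \emph{block} starting at $i$, to the right or to the left, ends at the first $j$ with $|V_j-V_i|\ge\Gamma/20$ or $|j-i|=\Gamma^2$. Let $N_n$ be the number of consecutive blocks, starting from $0$, needed to cover $[0,n]$. Finally, put
\[
H_k=H_k(\Gamma)=\min\Big\{\max_j(V_j-V_k),\ \max_j(V_k-V_j)\Big\},
\]
where $j$ runs over the two blocks starting at $k$. This variable depends only on the phases in those two blocks.

\begin{lem}\label{block}
Let $\alpha\in\C$ with $|\alpha|\le e^{-\Gamma/2}$.

{\rm (a)} If $j$ lies in a block starting at $i$, then $\|\Phi_{j,i}(\alpha)-\Phi_{j,i}(0)\|\le e^{-\Gamma/4}$ and $\|\Phi_{j,i}(\alpha)\|\le e^\Gamma$. Hence $\|\Phi_n(\alpha)\|\le e^{\Gamma N_n}$.

{\rm (b)} $\E N_n\le C(1+n/\Gamma^2)$ for all $n$, and $\E e^{N_n/2}\le C$ for $n\le2\Gamma^2$.

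{\rm (c)} $\P(H_k\le x)\le C(1+x)^2/\Gamma^2$ for $x\ge0$. Hence $\E e^{-H_k}\le C\Gamma^{-2}$.
\end{lem}

\begin{proof}
(a) Take $i=0<j$. The matrix $\Phi_j(0)^{-1}\Phi_j(\alpha)$ is a product of at most $\Gamma^2$ factors $\Phi_{l+1}(0)^{-1}A_l(\alpha)\Phi_l(0)=1+O(|\alpha|e^{\Gamma/10})$. So the difference in question is $O(\Gamma^2e^{-\Gamma/2+\Gamma/10+\Gamma/20})$.

(b) The block lengths are i.i.d. By Kolmogorov's inequality for $Y$, they exceed $c\Gamma^2$ with probability at least $1/2$. So $N_n$ is stochastically dominated by a sum of $\lceil n/(c\Gamma^2)\rceil$ independent geometric variables of parameter $1/2$.

(c) We may assume $k=0$ and $x<\Gamma/20$. Suppose that $V\le x$ on the block to the right of $0$. Then either $Y$ leaves $(-\Gamma/30,x+C)$ at the bottom, or its exit time is at least $\Gamma^2$. By (\ref{ruin}) this has probability at most $C(1+x)/\Gamma$. The same bound holds for $-V$, and for the left block, which is independent of the right one.
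\end{proof}

The next statement replaces Lemma \ref{ldt} near the critical point. Its proof is postponed to Section \ref{secgrowth}. Let
\[
I_\Gamma=\{\alpha\in\R:\ e^{-2\Gamma}\le|\alpha|\le e^{-\Gamma}\},\qquad I^0_\Gamma=[-e^{-\Gamma},e^{-\Gamma}].
\]

\begin{prop}\label{growth}
There are $c_0,C>0$ such that for all $\Gamma\ge\Gamma_0$, $\alpha\in I_\Gamma$, $n\ge\Gamma^2$ and unit vectors $w\in\R^2$,
\[
\P\big(\|\Phi_{\pm n}(\alpha)w\|\le4e^{c_0n/\Gamma}\big)\le Ce^{-c_0n/\Gamma^2}.
\]
The same bound holds conditionally on the phases in the blocks starting at $0$.
\end{prop}

\section{Proof of Theorems \ref{pp} and \ref{dyn}(i)}\label{secpp}

For a cell $j$, an integer $L\ge1$ and $K>0$, write $\Phi_\pm=\Phi_{j\pm L,j}(\alpha)$. With $|M|^2=\tr M^TM$, define
\begin{equation}\label{F}
F(\alpha)=|\Phi_+\Phi_-^{-1}|^2-K^2\big(|\Phi_+|^2+|\Phi_-|^2\big),\qquad B(j,L,K)=\{\alpha\in\R:F(\alpha)\le0\}.
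\end{equation}
The set $B(j,L,K)$ increases with $K$ and depends only on $A_{j-L},\dots,A_{j+L-1}$. The function $F$ is a real trigonometric polynomial of degree at most $4L$. So the intersection of $B(j,L,K)$ with a compact interval of length less than $2\pi$ consists of at most $8L+1$ closed intervals, where points count as intervals.

\begin{lem}\label{reg}
{\rm (a)} If $\alpha\in\R\setminus B(j,L,K)$, then every solution of (\ref{A}) satisfies
\[
K^2\|y(j)\|^2\le\|y(j-L)\|^2+\|y(j+L)\|^2 .
\]
{\rm (b)} Under any law for which $\Phi_+$ and $\Phi_-$ are independent,
\[
\P\big(\alpha\in B(j,L,K)\big)\le\sum_\pm\ \sup_{w\in\R^2,\,\|w\|=1}\P\big(\|\Phi_\pm w\|\le2K\big).
\]
\end{lem}

\begin{proof}
(a) The positive matrix $\Phi_+^T\Phi_++\Phi_-^T\Phi_-$ has determinant $2+|\Phi_+\Phi_-^{-1}|^2$ and trace $|\Phi_+|^2+|\Phi_-|^2$. Its smallest eigenvalue is at least the ratio of these numbers, which exceeds $K^2$.

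(b) Choose unit vectors $u_\pm,w_\pm$, depending only on $\Phi_\pm$, with $\Phi_\pm^{-1}u_\pm=\|\Phi_\pm\|w_\pm$. A matrix in $SL(2,\R)$ and its inverse have the same norm, so
\[
\|\Phi_+\Phi_-^{-1}\|\ge\max\big\{\|\Phi_-\|\,\|\Phi_+w_-\|,\ \|\Phi_+\|\,\|\Phi_-w_+\|\big\}.
\]
If $\|\Phi_+w_-\|$ and $\|\Phi_-w_+\|$ both exceed $2K$, then $F(\alpha)>0$, because $|M|^2\le2\|M\|^2$. The claim follows by independence.
\end{proof}

To pass from one quasi-energy to all of them, we use an observation of Macera and Sodin \cite[Section 2.3]{MS}.

\begin{lem}\label{ends}
Let $B_1,B_2$ be independent random subsets of an interval $I$, made of $n_1$ and $n_2$ closed intervals. If $\P(\alpha\in B_i)\le p$ for all $\alpha\in I$ and $i=1,2$, then $\P(B_1\cap B_2\ne\emptyset)\le p\,\E(n_1+n_2)$.
\end{lem}

\begin{proof}
If the sets meet, then the left endpoint of one of the intervals of one set lies in the other set. Condition on the set which supplies the endpoint.
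\end{proof}

\begin{proof}[Proof of Theorem \ref{pp}]
Take $I$ from Lemma \ref{ldt}, put $g=\gamma(\alpha_0)-\varepsilon$, and fix $0<\delta<1/2$. For $k\in\Z$ let $L_1=\lfloor\delta|k|\rfloor$, $L_2=|k|-L_1$ and
\[
B_1=I\cap B(0,L_1,\tfrac12e^{gL_1}),\qquad B_2=I\cap B(k,L_2,\tfrac12e^{gL_2}).
\]
These sets are independent. By Lemmas \ref{ldt}, \ref{reg}(b) and \ref{ends}, they meet with probability at most $C|k|e^{-c\delta|k|}$. So almost surely they are disjoint for all large $|k|$.

Let $y\neq0$ be a polynomially bounded solution at some $\alpha\in I$. Since $y(0)\ne0$, Lemma \ref{reg}(a) forces $\alpha\in B_1$ for all large $|k|$. Then $\alpha\notin B_2$, and the same lemma gives
\[
\limsup_{|k|\to\infty}|k|^{-1}\ln\|y(k)\|\le-(1-\delta)g .
\]
On the other hand $\|y(k)\|\ge\|y(0)\|/\|\Phi_k\|$, so by Lemma \ref{ldt} the lower limit is at least $-\gamma(\alpha_0)-\varepsilon$.

Now cover $\T\setminus\mathcal Z$ by countably many such intervals, and let $\varepsilon$ and $\delta$ tend to $0$ along sequences. We find that, almost surely, every non-zero polynomially bounded solution at any $\alpha\notin\mathcal Z$ decays exponentially at the rate $\gamma(\alpha)$. Such $\alpha$ are eigenvalues, so there are only countably many. Since $\mathcal Z$ is finite, Sh'nol's theorem shows that $U$ is pure point.

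Finally, the points of $\mathcal Z$ are almost surely not eigenvalues. Indeed, at $\alpha=0$ a non-zero solution has $\|y(k)\|^2=e^{2V_k}|a_0|^2+e^{-2V_k}|b_0|^2$, which is unbounded.
\end{proof}

The eigenvalues are simple, because the determinant of two solutions does not depend on $k$. Let $\{\psi_\alpha\}$ be the orthonormal eigenbasis and define
\[
Q_I(k)=\sum_{\alpha\in I}\|P_0\psi_\alpha\|\,\|P_k\psi_\alpha\| .
\]
Then $Q(k)\le Q_\T(k)\le2$, since $\sum_\alpha\|P_j\psi_\alpha\|^2=2$ for every $j$. By Lemma \ref{reg}(a), the sum of $\|P_j\psi_\alpha\|^2$ over $\alpha\notin B(j,L,K)$ is at most $4/K^2$. The Cauchy--Schwarz inequality therefore shows that
\begin{equation}\label{twobox}
I\cap B(0,L,K)\cap B(k,L,K)=\emptyset\quad\Longrightarrow\quad Q_I(k)\le6/K .
\end{equation}
For $I$ and $g$ as in the preceding proof, take $L=\lfloor|k|/2\rfloor$ and $K=\frac12e^{gL}$. As before, the hypothesis of (\ref{twobox}) fails with exponentially small probability. A finite covering gives
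\begin{equation}\label{bulk}
\E\,Q_I(k)\le Ce^{-c|k|}\qquad\text{for each compact }I\subset\T\setminus\mathcal Z .
\end{equation}
If $\nu$ is not antipodal we may take $I=\T$. This proves Theorem \ref{dyn}(i).

\section{Upper Bounds in the Antipodal Case}

Let $y$ be a solution at some $\alpha\in I^0_\Gamma$. One of $|a_0|,|b_0|$ is at least $\|y(0)\|/\sqrt2$. Let $j_\pm$ be points where $\pm V$ is largest on the two blocks starting at $0$. Lemma \ref{block}(a) gives $\max_\pm\|y(j_\pm)\|\ge\frac12e^{H_0}\|y(0)\|$. The points $j_\pm$ do not depend on $\alpha$, so we can sum over the eigenfunctions. The same argument applies at any cell $k$, whence
\begin{equation}\label{local}
\sum_{\alpha\in I^0_\Gamma}\|P_k\psi_\alpha\|^2\le16\,e^{-2H_k},\qquad Q_{I^0_\Gamma}(k)\le16\,e^{-H_0-H_k}.
\end{equation}

\begin{lem}\label{shell}
Let $|k|\ge2\Gamma^2$. Outside an event of probability at most $Ce^{-c|k|/\Gamma^2}$, one has $Q_{I_\Gamma}(k)\le6e^{-c|k|/\Gamma}$. Moreover,
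\begin{equation}\label{shellE}
\E\,Q_{I^0_\Gamma}(k)\le C\Gamma^{-4},\qquad \E\,Q_{I_\Gamma}(k)\le C\Gamma^{-4}e^{-c|k|/\Gamma^2}.
\end{equation}
\end{lem}

\begin{proof}
The variables $H_0$ and $H_k$ are independent, so the first bound in (\ref{shellE}) follows from (\ref{local}) and Lemma \ref{block}(c).

Put $L=\lfloor|k|/2\rfloor\ge\Gamma^2$ and $K=e^{c_0L/\Gamma}$. Let $\mathcal R$ be the event that $B(0,L,K)$ and $B(k,L,K)$ meet in $I_\Gamma$. Let $\mathcal G$ be generated by the phases in the four blocks starting at $0$ and at $k$. Given $\mathcal G$, the four matrices $\Phi_{\pm L,0}$, $\Phi_{k\pm L,k}$ remain independent as functions of $\alpha$. We claim that
\begin{equation}\label{res}
\P(\mathcal R\,|\,\mathcal G)\le Ce^{-c|k|/\Gamma^2}.
\end{equation}

Fix $j\in\{0,k\}$. Replacing $K$ by $2K$ in (\ref{F}) changes $F(0)$ by at least $12K^2$. So we can choose $K_j\in\{K,2K\}$, depending only on $A_{j-L},\dots,A_{j+L-1}$, such that the corresponding function $F$ has $|F(0)|\ge1$. By Lemma \ref{reg}(b), applied with $2K$, and Proposition \ref{growth},
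\[
\P\big(\alpha\in B(j,L,K_j)\,|\,\mathcal G\big)\le Ce^{-c_0L/\Gamma^2},\qquad\alpha\in I_\Gamma .
\]

Next we count the components of $B(j,L,K_j)$ in $I_\Gamma$. Let $N^\pm$ be the numbers of blocks needed to go from $j$ to $j\pm L$. The function $F$ is entire, and by Lemma \ref{block}(a) it satisfies $|F|\le CK^2e^{2\Gamma(N^++N^-)}$ on the disc $|\alpha|\le e^{-\Gamma/2}$. By Jensen's formula, the number of its zeros in the disc $|\alpha|\le e^{-\Gamma}$ is at most
\[
\frac2\Gamma\,\ln\big(CK^2e^{2\Gamma(N^++N^-)}\big)\le C\Big(\frac L{\Gamma^2}+N^++N^-\Big).
\]
By Lemma \ref{block}(b), the conditional expectation of this number is at most $CL/\Gamma^2$. The number of components exceeds the number of zeros by at most two. Apply Lemma \ref{ends}, conditionally on $\mathcal G$, to both halves of $I_\Gamma$. This gives $\P(\mathcal R|\mathcal G)\le C(L/\Gamma^2)e^{-c_0L/\Gamma^2}$, and (\ref{res}) follows.

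Outside $\mathcal R$ we have $Q_{I_\Gamma}(k)\le6/K$ by (\ref{twobox}), which is the first assertion. On $\mathcal R$ we use (\ref{local}). Since $H_0$ and $H_k$ are $\mathcal G$-measurable,
\[
\E\,Q_{I_\Gamma}(k)\le6e^{-c_0L/\Gamma}+16\,\E\big[e^{-H_0-H_k}\,\P(\mathcal R|\mathcal G)\big].
\]
Both terms are at most $C\Gamma^{-4}e^{-c|k|/\Gamma^2}$. For the first one we use $L\ge\Gamma^2$.
\end{proof}

For large $|k|$, let $\Gamma_k$ be the largest $\Gamma$ with $2\Gamma^2\le|k|$. We cover $\T$ by the sets $I_\Gamma$ with $\Gamma_0\le\Gamma<\Gamma_k$, the set $I^0_{\Gamma_k}$, the translates of these sets by $\pi$, and the fixed compact set $\{\dist(\alpha,\mathcal Z)\ge e^{-\Gamma_0}\}$. All sums over $\Gamma$ run over powers of $2$.

\begin{proof}[Upper bound in (\ref{ann})]
By (\ref{bulk}) and (\ref{shellE}),
\[
\E\,Q(k)\le Ce^{-c|k|}+C\sum_{\Gamma\le\Gamma_k}\Gamma^{-4}e^{-c|k|/\Gamma^2}\le Ck^{-2}.\qedhere
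\]
\end{proof}

\begin{proof}[Upper bounds in Theorem \ref{mom}]
We have $\|P_kU^n\ket0\|^2\le\|P_kU^nP_0\|$, so the case $q<1$ follows from the bound just proved.

Let $q\ge1$ and $0\le n\le T$, and let $n'\in\{0,1\}$ have the parity of $n$. For $|k|\ge2$ we have $P_kU^nP_0=P_k(U^n-U^{n'})P_0$. Also $|e^{in\alpha}-e^{in'\alpha}|\le\min\{2,T\dist(\alpha,\mathcal Z)\}$. The same covering therefore gives
\[
\E\max_{0\le n\le T}\|P_kU^nP_0\|\le Ce^{-c|k|}+C\sum_{\Gamma\le\Gamma_k}\min\{1,Te^{-\Gamma}\}\,\Gamma^{-4}e^{-c|k|/\Gamma^2}.
\]
Multiply by $|k|^q$ and sum over $k$. The result is at most
\[
C+C\sum_\Gamma\min\{1,Te^{-\Gamma}\}\,\Gamma^{2q-2}\le Cf_q(T).\qedhere
\]
\end{proof}

\begin{proof}[Upper bound on $Q(k)$ in (\ref{que})]
Fix $0<\delta<1/2$. In the covering, replace $\Gamma_k$ by the largest power of two $\Gamma_*\le|k|^{1/2-\delta}$. By Lemma \ref{shell} and the Borel--Cantelli lemma, almost surely for all large $|k|$,
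\[
Q_{I_\Gamma}(k)\le6e^{-c|k|^{1/2}}\qquad\text{for all }\Gamma_0\le\Gamma<\Gamma_* .
\]
By Lemma \ref{block}(c), $\sum_\Gamma\P(H_0(\Gamma)\le\Gamma^{1-\delta})<\infty$. So (\ref{local}) gives $Q_{I^0_{\Gamma_*}}(k)\le16\exp(-\Gamma_*^{1-\delta})$ for all large $|k|$. By (\ref{bulk}), the fixed compact set eventually contributes at most $e^{-c|k|}$. Letting $\delta\to0$, we see that the lower limit in (\ref{que}) is at least $1/2$.
\end{proof}

\section{Lower Bounds in the Antipodal Case}

We first take $\alpha=-i\eta$ with small $\eta>0$, and replace the coordinate $b_k$ by $ib_k$. Then all entries of the matrix (\ref{Acrit}) are positive, and the off-diagonal ones lie in $[c\eta,C\eta]$.

Start solutions from positive vectors at the cells $-n$, normalize them at the cell $0$, and let $n\to\infty$ along a subsequence. This gives a solution $y^-$ with $a_j^-,b_j^->0$ for all $j$. Using the inverse matrices, we obtain in the same way a solution $y^+$ with $a_j^+>0>b_j^+$ for all $j$. For both solutions,
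\begin{equation}\label{cone}
c\eta\le|b_j^\pm/a_j^\pm|\le C/\eta .
\end{equation}
Since the matrices have determinant one, $a_j^-b_j^-$ grows by a factor at least $1+c\eta^2$ at each step to the right. The same holds for $|a_j^+b_j^+|$ at each step to the left. Hence $y^\pm$ decays exponentially at $\pm\infty$. Let $d=|\det(y^-(j),y^+(j))|>0$, which does not depend on $j$.

\begin{lem}\label{green}
For $k\ge1$ one has $Q(\pm k)\ge c\,\eta\,\|y^\mp(0)\|\,\|y^\pm(\pm k)\|/d$.
\end{lem}

\begin{proof}
We treat the upper sign. Let $\psi^+$ be the sequence described by $y^+$. Let $\psi^-$ be the multiple of the sequence described by $y^-$ which is closest to $\psi^+$ in the cell $0$. Then $\|P_0(\psi^+-\psi^-)\|=d/\|y^-(0)\|=:d'$.

Define $\psi\in l^2(\Z)$ to equal $\psi^-$ in the negative cells and $\psi^+$ in the positive cells. In the cell $0$, require that $r\psi(-1)-t\psi(0)$ has the same value as for $\psi^-$, and that $t\psi(-1)+r\psi(0)$ has the same value as for $\psi^+$. These two functionals are orthonormal, so $\|P_0(\psi-\psi^\pm)\|\le d'$. By (\ref{S}), the vector $f=(U-e^\eta)\psi$ is supported in the cell $0$, and $\|f\|\le Cd'$. Since $\psi=-\sum_{n\ge0}e^{-(n+1)\eta}U^nf$, we get $\|y^+(k)\|\le C\,Q(k)\,d'/\eta$.
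\end{proof}

\begin{proof}[Lower bound on $Q(k)$ in (\ref{que})]
Let $\Gamma$ be the smallest power of two above $k^{1/2+\delta}$, and let $\eta=e^{-\Gamma}$. By Azuma's inequality, almost surely for all large $k$, the points $\pm k$ lie in the blocks starting at $0$. Then $\|y^\pm(\pm k)\|\ge e^{-\Gamma}\|y^\pm(0)\|$ by Lemma \ref{block}(a). Since $d\le\|y^-(0)\|\,\|y^+(0)\|$, Lemma \ref{green} gives $Q(\pm k)\ge ce^{-2\Gamma}$. Letting $\delta\to0$ completes the proof of (\ref{que}).
\end{proof}

The bounds in expectation come from rare configurations, in which the walk descends steadily from its starting point.

\begin{lem}\label{desc}
There are $c,C_*>0$ such that, for $W=V$ or $W=-V$ and all large $n$, the event
\[
\mathcal D_n(W)=\Big\{\max_{0\le i\le n}\Big|W_i+\frac i{\sqrt n}\Big|\le\frac{\sqrt n}{10},\quad\sum_{i=0}^ne^{2W_i}\le C_*\Big\}
\]
has probability at least $c/\sqrt n$.
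\end{lem}

\begin{proof}
Let $X=\pm Y$ be the martingale at bounded distance from $W$, and $\mathcal F_i$ the natural filtration of the phases. Put $u=\varepsilon\sqrt n$. Let $\zeta$ be the exit time of $X$ from $(-u,1)$, and $\mathcal B$ the event of exit at the bottom. By (\ref{ruin}), $\P(\mathcal B)\ge1/(2u)$ and $\E\zeta\le Cu$ for large $u$. Also $\P(\mathcal B|\mathcal F_i)\le C(1+|X_i|)/u$ on $\{i<\zeta\}$.

The increments of $X$ are non-degenerate, so $\E[e^{X_{i+1}}|\mathcal F_i]\ge(1+c)e^{X_i}$. It follows that $\E\sum_{i<\zeta}e^{X_i}\le C\,\E e^{X_\zeta}\le C$. Since $(1+|x|)e^{2x}\le Ce^x$ for $x\le1$, we obtain
\[
\E\Big[1_{\mathcal B}\sum_{i<\zeta}e^{2W_i}\Big]\le C/u .
\]
By Markov's inequality there is $C_1$, independent of $\varepsilon$, such that with probability at least $1/(4u)$ the event $\mathcal B$ occurs, $\zeta\le C_1u^2$, and $\sum_{i<\zeta}e^{2W_i}\le C_1$.

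Fix $\varepsilon$ with $2\varepsilon+C_1\varepsilon^2<1/10$. By the invariance principle, conditionally on $\mathcal F_\zeta$ and with probability at least $c$, we have $|W_{\zeta+i}-W_\zeta+i/\sqrt n|\le u/2$ for all $i\le n$. Then $W_i\le C-u/2$ for $\zeta\le i\le n$, and $\mathcal D_n(W)$ holds with $C_*=C_1+1$.
\end{proof}

\begin{proof}[Lower bound in (\ref{ann})]
Since $Q(-k)$ and $Q(k)$ have the same law, let $k>0$ be large. Put $n_1=\lfloor k/2\rfloor$ and $n_2=k-n_1-1$. We require $\sigma_{2k}=1$, together with the four events
\[
\mathcal D_{4k}\big((V_{-i})_i\big),\quad\mathcal D_{n_1}\big((V_i)_i\big),\quad
\mathcal D_{n_2}\big((V_k-V_{k-i})_i\big),\quad\mathcal D_{4k}\big((V_k-V_{k+i})_i\big).
\]
When $\sigma_{2k}=1$, these four walks are copies of $\pm V$ built from disjoint sets of phases. None of them involves $\theta_{2n_1}$ or $\theta_{2n_1+1}$. Whatever the other phases are, these two produce $\sigma_{2k}=1$ with probability at least $c$. By Lemma \ref{desc}, the whole event has probability at least $ck^{-2}$. We show that $Q(k)\ge c$ on it.

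On this event, $h=-V_k$ lies in $[1.2\sqrt k,1.6\sqrt k]$. Moreover $V_i\le-0.4\sqrt k$ for $n_1<i\le k$, and $V_k-V_i\le-0.4\sqrt k$ for $0\le i\le n_1$. Hence, with $\eta=e^{-h}$,
\begin{equation}\label{geom}
\sum_{i=-4k}^ke^{2V_i}\le C,\qquad\sum_{i=0}^{5k}e^{2(V_k-V_i)}\le C,\qquad e^{V_{-4k}}\le\eta,\qquad e^{V_k-V_{5k}}\le\eta,
\end{equation}
and $k\eta^2\le1$. Put $x_j=b_j^-/a_j^-$ and $x_j'=a_j^+/|b_j^+|$. By positivity of the matrix entries,
\[
x_{j+1}\le(1+C\eta^2)e^{-2v_j}x_j+C\eta,\qquad x'_j\le(1+C\eta^2)e^{-2v_j}x'_{j+1}+C\eta .
\]
Iterate the first inequality from $-4k$ and the second from $5k$. Using (\ref{cone}) at the starting points and then (\ref{geom}), we get
\[
x_j\le C\eta\,e^{-2V_j}\quad(0\le j\le k),\qquad x_k'\le C\eta .
\]
In particular $x_kx_k'\le C$. Next, $a^-_{j+1}\le e^{v_j}(1+C\eta^2+C\eta x_j)\,a_j^-$, so that
\[
a_k^-\le e^{V_k}\exp\Big(C+C\sum_{j=0}^{k-1}e^{2(V_k-V_j)}\Big)a_0^-\le C\eta\,a_0^- .
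\]
Evaluating the determinant in the cell $k$, we find
\[
d=a_k^-|b_k^+|(1+x_kx_k')\le C\eta\,\|y^-(0)\|\,\|y^+(k)\| .
\]
Lemma \ref{green} now gives $Q(k)\ge c$. This completes the proof of Theorem \ref{dyn}.
\end{proof}

\begin{proof}[Lower bounds in Theorem \ref{mom}]
We return to the coordinates of (\ref{Acrit}). Let $\mathcal C$ be the unitary involution $(a_j,b_j)\mapsto(a_j,-b_j)$. By (\ref{Acrit}), it maps solutions at $\alpha$ to solutions at $-\alpha$. Since $U$ has an eigenbasis, $\mathcal CU\mathcal C=U^{-1}$. As in \cite{MSB}, we use this chiral symmetry to share the mass between the two components.

Let $N$ be large and $\mathcal E=\mathcal D_N((V_i)_i)\cap\mathcal D_N((V_{-i})_i)$, so that $\P(\mathcal E)\ge c/N$. Put
\[
\ell=\lceil e^{\sqrt N/2}\rceil,\qquad\chi=\frac1\ell\sum_{l=0}^{\ell-1}U^l\ket0,\qquad\chi_n=U^n\chi .
\]
We make three observations.

First, $\|\chi\|^2\ge c_1>0$ on $\mathcal E$. To see this, let $\varphi$ have coordinates $a_j=e^{V_j}$ for $|j|\le N$, all other coordinates being zero. Then $\|\varphi\|\le C$ and $|\langle\varphi\ket0|=p_-$. By (\ref{resid}), $\|(U-1)\varphi\|\le Ce^{-0.9\sqrt N}$. Hence $|\langle\varphi|\chi\rangle|\ge p_--C\ell e^{-0.9\sqrt N}\ge p_-/2$.

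Second, on $\mathcal E$ the $b$-components of $\chi_n$ are negligible in the cells $|j|\le N/4$, uniformly in $n$. Indeed $\|(U-1)\chi_n\|\le2/\ell$, so (\ref{resid}) gives $|b_{j+1}-e^{-v_j}b_j|\le C/\ell$. As $V\le C$ on $[-N,N]$, this implies $|e^{V_j}b_j-e^{V_N}b_N|\le CN/\ell$. For $|j|\le N/4$ we have $V_j\ge-0.35\sqrt N$, and so $|b_j|\le CNe^{-0.15\sqrt N}$.

Third, on time average the $b$-components carry a fixed part of the mass. Let $\Pi=(1-\mathcal C)/2$ and $g(z)=T^{-1}\sum_{n<T}z^{2n}$. The average of $\langle\chi_n|\mathcal C\chi_n\rangle$ over $0\le n<T$ equals $\langle g(U)\chi|\mathcal C\chi\rangle$, and $\|g(U)\chi\|\le\|g(U)\ket0\|$. Therefore
\[
\frac1T\sum_{n<T}\|\Pi\chi_n\|^2\ge\frac14\big(\|\chi\|^2-\|g(U)\ket0\|^2\big).
\]
We have $|g(e^{i\alpha})|^2\le C/T$ when $\dist(\alpha,\mathcal Z)\ge T^{-1/2}$. For the remaining $\alpha$, apply (\ref{local}) and Lemma \ref{block}(c) with the largest $\Gamma\le\frac12\ln T$. This gives $\E\|g(U)\ket0\|^2\le C/\ln^2T$.

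Let $P^N=\sum_{|j|>N/4}P_j$. The three observations together yield
\[
\frac1T\sum_{n<T}\E\|P^N\chi_n\|^2\ge\frac{c_1}8\,\P(\mathcal E)-\frac C{\ln^2T}\ge\frac cN
\]
for $N_0\le N\le c_2\ln^2T$, provided $N_0$ is large and $c_2$ is small. We may assume $\ell\le T$ in this range. By convexity, $\|P^N\chi_n\|^2\le\ell^{-1}\sum_{l<\ell}\|P^NU^{n+l}\ket0\|^2$. Hence
\[
\frac1{2T}\sum_{n<2T}\E\|P^NU^n\ket0\|^2\ge\frac cN,\qquad N_0\le N\le c_2\ln^2T .
\]
Finally, $m_q(n)\ge c\sum_NN^q\|P^NU^n\ket0\|^2$, where $N$ runs over the powers of $2$. The sum of $N^{q-1}$ over the admissible $N$ is at least $cf_q(T)$. This proves the lower bound for even lengths of the time interval, and odd lengths follow because the terms are non-negative.
\end{proof}

\section{Half-lattice Operators and OPUC}

Let $S^+$ be the unitary on $l^2(\N_0)$ introduced in \cite[Section 5]{HJS1}. It is given by (\ref{S}) for $k\ge1$, and its first two rows are $(-r,rt,-t^2,0,\dots)$ and $(t,r^2,-rt,0,\dots)$. Put $U_\omega^+=\diag\{e^{-i\theta_j}\}\,S^+$.

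\begin{thm}\label{half}
For every non-trivial $\nu$, the operator $U^+_\omega$ is almost surely pure point, with exponentially decaying eigenfunctions.
\end{thm}

\begin{proof}
We recall from \cite[Section 5]{HJS1} that Sh'nol's theorem holds for $U^+_\omega$, and that solutions obey (\ref{A}) for $k\ge1$ with $y(1)=\psi(0)w(\alpha)$. The vector $w(\alpha)$ depends only on $\theta_0$ and $\theta_1$, its entries are trigonometric polynomials of degree at most one, and $\|w(\alpha)\|\ge(1-r)/t$.

In the proof of Theorem \ref{pp}, take $k>0$ and replace $B_1$ by
\[
\{\alpha\in I:\ \|\Phi_{L_1,1}(\alpha)w(\alpha)\|^2\le e^{gL_1}\}.
\]
This set is independent of $B_2$ and consists of at most $CL_1$ closed intervals. By Lemma \ref{ldt}, it contains a given $\alpha$ with probability at most $Ce^{-cL_1}$. For large $k$, it contains any fixed $\alpha\in I$ which admits a non-zero polynomially bounded solution. The rest of the proof is unchanged.
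\end{proof}

By \cite[Section 6]{HJS1}, the CMV matrix with Verblunsky coefficients $re^{i(\theta_0+\dots+\theta_k)}$, $k\ge0$, is conjugate to $-U^+_\omega$ by a diagonal unitary. Theorem \ref{half} thus shows that the corresponding measure of orthogonality on the unit circle is almost surely pure point whenever $\nu$ is not a point mass.

\section{Proof of Proposition \ref{growth}}\label{secgrowth}

Fix $\alpha\in I_\Gamma$ and a real unit vector $w$, and let $y(j)=\Phi_j(\alpha)w=(a_j,b_j)$. The main point is to show that, uniformly in $w$ and $\alpha$,
\begin{equation}\label{gain}
\E\ln\|y(2\Gamma^2)\|\ge c\,\Gamma .
\end{equation}

\emph{Step 1: there is no loss on average.} Let $E_j=\diag(e^{Y_j-V_j},e^{V_j-Y_j})$ and $Z_j=\ln\|E_jy(j)\|$. Then $|Z_j-\ln\|y(j)\||\le C$, and
\[
E_{j+1}A_j(\alpha)E_j^{-1}=\diag\big(e^{Y_{j+1}-Y_j},e^{Y_j-Y_{j+1}}\big)+O(\alpha).
\]
For every $u\ne0$, the function $x\mapsto\ln\|\diag(e^x,e^{-x})u\|$ is convex. Since $Y$ is a martingale, Jensen's inequality shows that $Z_j+C|\alpha|j$ is a submartingale. So for stopping times $\tau\le\tau'\le2\Gamma^2$,
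\begin{equation}\label{noloss}
\E\ln\|y(\tau')\|\ge\E\ln\|y(\tau)\|-C .
\end{equation}

\emph{Step 2: the two components become comparable.} Call $y(j)$ \emph{balanced} if $\min\{|a_j|,|b_j|\}\ge\delta_0\max\{|a_j|,|b_j|\}$. By (\ref{Acrit}), we can fix $\delta_0>0$ so small that the larger component of an unbalanced vector is still the larger one after one step. Let $\tau_0$ be the first $j\ge0$ for which $y(j)$ is balanced. We claim that $\P(\tau_0\le\Gamma^2)\ge c$.

By the invariance principle, with probability at least $c$ there are $0\le j_1<j_2<j_3<j_4\le\Gamma^2$ with
\[
V_{j_2}-V_{j_1}\ge2\Gamma,\qquad V_{j_2}-V_{j_3}\ge2\Gamma,\qquad V_{j_4}-V_{j_3}\ge2\Gamma .
\]
Suppose that this happens and that $\tau_0>\Gamma^2$. Then the same component is the larger one at all times $j\le\Gamma^2$.

Assume first that it is $a_j$. The ratio $x_j=b_j/a_j$ satisfies $|x_j|<1$, and by (\ref{Acrit})
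\[
x_{j+1}=\lambda_jx_j+\mu_j\alpha,\qquad\lambda_j=e^{-2v_j}(1+O(\alpha)),\qquad c\le\mu_j\le C .
\]
As $\Gamma^2|\alpha|$ is small, the product $\Lambda_j=\lambda_0\cdots\lambda_{j-1}$ is within a factor $2$ of $e^{-2V_j}$. The sequence $x_j/\Lambda_j$ is monotone, with increments $\mu_j\alpha/\Lambda_{j+1}$. Its variation between $j_1$ and $j_3$ is at least the increment ending at $j_2$, so
\[
c|\alpha|e^{2V_{j_2}}\le\Big|\frac{x_{j_1}}{\Lambda_{j_1}}\Big|+\Big|\frac{x_{j_3}}{\Lambda_{j_3}}\Big|\le4e^{2V_{j_2}-4\Gamma}.
\]
This contradicts $|\alpha|\ge e^{-2\Gamma}$. If $b_j$ is the larger component, the same argument applies to $a_j/b_j$, with $-V$ in place of $V$ and the times $j_2,j_3,j_4$. The claim follows.

\emph{Step 3: a balanced vector grows.} Let $\tau_1=\min\{\tau_0,\Gamma^2\}$. If $\tau_0\le\Gamma^2$, let $\tau_2$ be the end of the block starting at $\tau_0$. Otherwise let $\tau_2=\Gamma^2$. On $\{\tau_0\le\Gamma^2\}$, Lemma \ref{block}(a) gives
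\[
\ln\|y(\tau_2)\|-\ln\|y(\tau_1)\|\ge|V_{\tau_2}-V_{\tau_1}|-C .
\]
By the invariance principle, the conditional probability that $|V_{\tau_2}-V_{\tau_1}|\ge\Gamma/20$ is at least $c$. Together with Step 2, this gives $\E\ln\|y(\tau_2)\|\ge\E\ln\|y(\tau_1)\|+c\Gamma-C$. Applying (\ref{noloss}) to the pairs $(0,\tau_1)$ and $(\tau_2,2\Gamma^2)$ proves (\ref{gain}) for $\Gamma_0$ large.

\emph{Step 4: iteration.} Let $X=\Gamma^{-1}\ln\|y(2\Gamma^2)\|$. Then $\E X\ge c$ by (\ref{gain}), and $|X|\le N_{2\Gamma^2}$ by Lemma \ref{block}(a). By Lemma \ref{block}(b), for $0<p\le1/4$,
\[
\E e^{-pX}\le1-p\,\E X+p^2\,\E\big[X^2e^{|X|/4}\big]\le1-cp+Cp^2 .
\]
Fix $p$ so that the right side is less than $1$. This bound is uniform in $w$, so it can be iterated over independent stretches of length $2\Gamma^2$. A shorter final stretch costs a constant factor, again by Lemma \ref{block}. We obtain
\begin{equation}\label{negmom}
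\E\|\Phi_n(\alpha)w\|^{-p/\Gamma}\le Ce^{-cn/\Gamma^2},\qquad n\ge0 .
\end{equation}

The first block has length at most $\Gamma^2$ and changes norms by a factor at most $e^\Gamma$. The phases after it are independent of it and again i.i.d. Hence, for $n\ge\Gamma^2$, (\ref{negmom}) also holds conditionally on that block, with a larger $C$. Markov's inequality now gives the proposition for $\Phi_n$, with $c_0$ equal to half the constant $c$ in (\ref{negmom}). The statement for $\Phi_{-n}$ follows by the symmetry noted after (\ref{A}). \qed

\end{document}
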